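\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\newcommand\R{\mathbf R}
\newcommand\C{\mathbf C}
\newcommand\HH{\mathbf H}
\newcommand\LA{{\mathsf A}}
\newcommand\LB{{\mathsf B}}
\newcommand\LC{{\mathsf C}}
\newcommand\LD{{\mathsf D}}
\newcommand\LF{{\mathsf F}}
\newcommand\LG{{\mathsf G}}
\newcommand\SO{\operatorname{\sf SO}}
\newcommand\Sp{\operatorname{\sf Sp}}
\newcommand\SU{\operatorname{\sf SU}}
\newcommand\Spin{\operatorname{\sf Spin}}
\newcommand\U{\operatorname{\sf U}}
\newcommand\so{{\mathfrak{so}}}
\newcommand\su{{\mathfrak{su}}}
\renewcommand\sp{{\mathfrak{sp}}}
\renewcommand\u{{\mathfrak{u}}}
\renewcommand\k{{\mathfrak{k}}}
\renewcommand\t{{\mathfrak{t}}}
\renewcommand\l{{\mathfrak{l}}}
\newcommand\La{{\mathfrak a}}
\newcommand\z{{\mathfrak{z}}}
\newcommand\g{{\mathfrak{g}}}
\newcommand\h{{\mathfrak{h}}}
\newcommand\m{{\mathfrak{m}}}
\newcommand\n{{\mathfrak{n}}}
\newcommand\p{{\mathfrak{p}}}
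\newcommand\s{{\mathfrak{s}}}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\diag{\operatorname{diag}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Lie{\operatorname{Lie}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Homogeneous metrics with enlarged fibers]
{The classification of nonnegatively curved homogeneous metrics with enlarged fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C30; Secondary: 53C21; 57S15}

\begin{abstract}
Let $H\subset K\subset G$ be compact Lie groups. Starting from a normal
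homogeneous metric, enlarge the fibers of $G/H\to G/K$ by a factor close to
one. For simple $G$ we determine all triples for which the sectional curvature
remains nonnegative, with no assumption on $H$ or $K$. The earlier partial
classifications of Kerr and Kollross use an inequality of Schwachh\"ofer and
Tapp. We show that this inequality is sufficient but not necessary, and we
replace it by an exact criterion, which yields new examples. For regular
subgroups of any compact group we classify the solutions of both conditions. In
particular, the conjecture of Kerr and Kollross on
$\Sp(1)^{n-1}\subset\Sp(1)^n\subset\Sp(n)$ holds precisely for $n\le3$.
\end{abstract}
\maketitle

\section{Introduction}

Normal homogeneous spaces are a basic source of nonnegative sectional
curvature, and it is natural to ask in which directions their metrics can be
deformed. The simplest deformation scales the fibers of a fibration
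$G/H\to G/K$. Shrinking the fibers always preserves nonnegative curvature, by
Cheeger's construction~\cite{Ch}. Enlarging them sometimes does, a fact which
Grove and Ziller used in their work on Milnor spheres~\cite{GZ}.

Schwachh\"ofer~\cite{S} settled the case of trivial~$H$. Schwachh\"ofer and
Tapp~\cite{ST} computed the curvature in general and showed that a bracket
inequality, (\ref{old}) below, allows the fibers to be enlarged. Kerr and
Kollross classified the triples satisfying this inequality when $G$ is simple
of dimension at most~15~\cite{KK2}, when $H$ has full rank, and for a class of
triples where $G/K$ is a symmetric space of maximal rank~\cite{KK}. For regular
subgroups they left open a family in $\Sp(n)$, conjecturing that the inequality
holds for all chains $\Sp(1)^{n-1}\subset\Sp(1)^n\subset\Sp(n)$. We know of no
later progress on this classification.

In this article we solve the problem for all triples with $G$ simple. The first
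step is a correction. The inequality is stated in~\cite{ST} to be necessary as
well as sufficient, and it is used in that form in~\cite{KK,KK2}. However, the
curvature formula of~\cite{ST} leads to a strictly weaker criterion, see
Theorem~\ref{ThmCrit} and Remark~\ref{RemCounter}.

Our main result is Theorem~\ref{ThmMain}. It says that the fibers can be
enlarged in exactly two situations. Either $(K,H)$ is locally a product of
symmetric pairs and copies of $(\LG_2,\SU(3))$ and $(\Spin(7),\LG_2)$, or the
triple belongs to a short list of chains in $\SO(2n+1)$, $\Sp(n)$ and $\LG_2$,
given in Section~\ref{New}. The proof that there are no others occupies
Sections~\ref{Flex}--\ref{Arb} and does not use the classification of maximal
subgroups. In the last section we treat regular subgroups of an arbitrary
compact group. The conjecture above is true for $n\le3$, while for $n\ge4$
every enlargement of the fibers creates negative curvature.

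\section{Preliminaries}

Let $H\subsetneq K\subsetneq G$ be compact Lie groups and let
$g_0=\ip\cdot\cdot$ be a biinvariant inner product on~$\g$. We have orthogonal
decompositions $\k=\h\oplus\m$ and $\g=\k\oplus\s$, and we put
$\p=\m\oplus\s$. Superscripts denote orthogonal projections. For $t<1$ consider
the invariant metric on $G/H$ given by
\[
g_t(X,Y)=\tfrac1{1-t}\ip{X^\m}{Y^\m}+\ip{X^\s}{Y^\s}.
\]
Its curvature depends only on the Lie algebras, so we identify triples with
isomorphic chains $\h\subset\k\subset\g$. For $X,Y\in\p$ we always write
\[
E=[X,Y],\qquad M=[X^\m,Y^\m],\qquad S=[X^\s,Y^\s]^\k,
\]
so that $E^\k=M+S$. The symbol $\lesssim$ denotes an inequality up to a
constant factor independent of $X$ and~$Y$. The inequality of Schwachh\"ofer
and Tapp is
\begin{equation}\label{old}
|M^\m|\lesssim|E|.
\end{equation}

\begin{theorem}\label{ThmCrit}
If
\begin{equation}\label{cond}
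|M|\lesssim|E|+|M^\h|,
\end{equation}
then $g_t$ has nonnegative curvature for all small $t>0$. If (\ref{cond})
fails, then $g_t$ has a plane of negative curvature for every $t\in(0,1)$.
\end{theorem}

\begin{proof}
By \cite[Section~3]{ST}, the unnormalized curvature of $g_t$ on the vectors
$X-tX^\m$, $Y-tY^\m$ is
\begin{align*}
k_t={}&\tfrac14|E^\s|^2+(1-t)^3|M^\h|^2+(2-3t)\ip{M^\h}{S^\h}+|S^\h|^2\\
&+\tfrac{(1-t)^3}4|M^\m|^2+\tfrac{1-3t}2\ip{M^\m}{S^\m}
+\tfrac{1-4t}{4(1-t)}|S^\m|^2.
\end{align*}
Substituting $S=E^\k-M$ gives
\begin{align*}
k_t={}&\tfrac14|E^\p|^2+|E^\h-\tfrac32tM^\h|^2+t^2(\tfrac34-t)|M^\h|^2\\
&-\tfrac{3t}{4(1-t)}|E^\m-tM^\m|^2-\tfrac{t^3}4|M^\m|^2.
\end{align*}
If $k_t\ge0$ for one $t\in(0,1)$, then (\ref{cond}) follows at once.
Conversely, there are absolute constants $c,c'>0$ such that for $0<t\le\frac12$
\[
k_t\ge c\,(|E|^2+t^2|M^\h|^2)-c't\,(|E|^2+t^2|M^\m|^2).
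\]
Under (\ref{cond}) this is nonnegative for small~$t$.
\end{proof}

Both (\ref{old}) and (\ref{cond}) are preserved if we keep $\k$ fixed and
enlarge $\h$ or shrink~$\g$.

As in~\cite{KK}, we call $(\k,\h)$ a \emph{symmetric pair} if $\h$ is the fixed
set of an automorphism of order at most two. Such a pair is a direct sum of an
abelian pair, symmetric pairs with $\k$ simple, and diagonal pairs
$(\l\oplus\l,\l)$. We call $(\k,\h)$ \emph{almost symmetric} if it is a direct
sum of a symmetric pair and copies of $(\Lie(\LG_2),\su(3))$ and
$(\so(7),\Lie(\LG_2))$.

We identify $\so(V)$ with $\Lambda^2V$ by $(x\wedge y)z=\ip xzy-\ip yzx$.

\section{New examples}\label{New}

\begin{theorem}\label{ThmEx}
Condition (\ref{cond}) holds, for any $G$, if $(\k,\h)$ is almost symmetric. It
also holds for the following chains.
\begin{enumerate}
\item $H\subset\SO(2n)\subset\SO(2n+1)$, $n\ge3$, where $H$ is transitive on
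the unit sphere of $\R^{2n}$.
\item $\Sp(1)\Sp(1)\Sp(1)\subset\SO(8)\subset\SO(9)$, where $H$ acts on $\HH^2$
by $(x,y)\mapsto(q_1x\bar q_3,q_2y\bar q_3)$.
\item $\Sp(p)\times\Sp(q)\subset\Sp(1)\times\Sp(p)\times\Sp(q)\subset
\Sp(p+q+1)$, $p,q\ge1$.
\item $H\subset\Sp(1)\times\Sp(n)\subset\Sp(n+1)$, $n\ge1$, where
$H\subseteq\Sp(n)$ is
{\rm(a)}~$\Sp(p)\times\Sp(q)$ with $p+q=n$ and $p,q\ge0$, or {\rm(b)}~$\U(n)$.
\item $\SU(2)\subset\SO(4)\subset\LG_2$, where $\SU(2)$ belongs to a long root.
\item $\SU(2)\subset\SU(3)\subset\LG_2$.
\end{enumerate}
The chains {\rm(3)} and {\rm(4a)} even satisfy (\ref{old}).
\end{theorem}

Several cases are known. The case $[\m,\m]\subseteq\h$, the chain (5), and the
chains $\LG_2\subset\Spin(7)\subset\Spin(m)$, $m=8,9$, are in~\cite{ST}. The
chain (1) with $H=\SU(n)$ satisfies (\ref{old}) by \cite[Theorem~5.1]{KK}, and
(4a) with $q=0$ is a Hopf fibration.

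\begin{proof}
We use a variant of the compactness argument of \cite[Section~4]{ST}. Suppose
the group generated by a subalgebra $\l$ is transitive on the unit sphere of an
$\l$-invariant subspace $V\subset\g$. Then $[u,v]^\l\ne0$ for orthonormal
$u,v\in V$, whence
\begin{equation}\label{trans}
|u\wedge v|\lesssim|[u,v]^\l|\qquad(u,v\in V).
\end{equation}

For almost symmetric pairs we claim that
\begin{equation}\label{almost}
|M|\lesssim|M^\h|.
\end{equation}
This can be checked on each summand. For the two exceptional summands it
follows from (\ref{trans}) with $V=\m$. For a diagonal summand we have
$\m=\{(x,-cx)\}$ with $c>0$, so $M=([x,y],c^2[x,y])$, and the claim follows.
For the other summands $M=M^\h$.

In case (1) we have $|S|\lesssim|S^\h|\le|E|+|M^\h|$ by (\ref{trans}), which
gives (\ref{cond}). The same argument works in case (4) with $\l=\sp(n)$,
because $M^\l=M^\h$.

In case (2) write $L_q,R_q$ for left and right multiplication on $\HH$. Then
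\[
X^\m=\begin{pmatrix}R_z&-A^t\\A&-R_z\end{pmatrix},\qquad
Y^\m=\begin{pmatrix}R_{z'}&-B^t\\B&-R_{z'}\end{pmatrix}
\]
with $z,z'\in\Im\HH$. The lower left block of $M$ is
$(R_{z'}A+AR_{z'})-(R_zB+BR_z)$. Choose a unit $w\in\Im\HH$ orthogonal to $z$
and~$z'$. Each $R_wL_q$ anticommutes with $R_z$ and $R_{z'}$, so it is
orthogonal to this block. Thus $|M^\l|\le|M^\h|$ for the conjugate $\l$ of
$\sp(2)$ by $\diag(1,R_w)$. We conclude as in (1), since the constant in
(\ref{trans}) is independent of~$w$.

In cases (3) and (4a) we have
\[
X=\begin{pmatrix}a&-u^*\\u&A\end{pmatrix},\qquad
Y=\begin{pmatrix}b&-v^*\\v&B\end{pmatrix},\qquad M^\m=[a,b],
\]
where $A,B\in\sp(p+q)$ are orthogonal to $\sp(p)\oplus\sp(q)$. Write
$\bar u_lv_l=r_l+w_l$ with $r_l$ real and $w_l$ imaginary. The upper left entry
of $E$ is $[a,b]-2\sum w_l$, and the lower right block is
$F=[A,B]-uv^*+vu^*$. We must show $|\sum w_l|\lesssim|F|$.

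By the singular value decomposition, we may assume that the nonzero entries of
$A$ are real numbers $A_{l'l}=-A_{ll'}$, for certain disjoint pairs $(l,l')$
with one index in each block. Then $[A,B]_{ll}=-[A,B]_{l'l'}$ and
$[A,B]_{l'l}=0$ for each pair, while $[A,B]_{ll}=0$ if $l$ is unpaired. Since
$|\Im(u_l\bar v_l)|=|w_l|$, we get $|w_l|\lesssim|F|$ for unpaired~$l$, and
$\bigl||w_l|-|w_{l'}|\bigr|\lesssim|F|$ for pairs. Moreover,
\begin{align*}
|F_{l'l}|^2&=|v_{l'}|^2|u_l|^2+|u_{l'}|^2|v_l|^2-2r_lr_{l'}+2\ip{w_l}{w_{l'}}\\
&\ge2|r_l+w_l|\,|r_{l'}+w_{l'}|-2r_lr_{l'}+2\ip{w_l}{w_{l'}}\\
&\ge2|w_l||w_{l'}|+2\ip{w_l}{w_{l'}}
=|w_l+w_{l'}|^2-(|w_l|-|w_{l'}|)^2.
\end{align*}
Hence $|w_l+w_{l'}|\lesssim|F|$, and (\ref{old}) follows.

For the last two cases write $\Lie(\LG_2)=\h\oplus\n\oplus V$, where
$\h\oplus\n=\so(4)$. Let $X=a+x$ and $Y=b+y$ with $a,b\in\n$ and $x,y\in V$. By
\cite[Theorem~0.2]{ST},
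\begin{equation}\label{gtwo}
|a\wedge b|\lesssim|E|,
\end{equation}
which gives (5) and also $|[x,y]|\lesssim|E|$. For (6) consider the tensor
$\tau=a\otimes y-b\otimes x$. The expression $\phi(\tau)=[a,y]-[b,x]=E^V$ is
linear in $\tau$, and $\psi(\tau)=(a\wedge b)\otimes[x,y]$ is quadratic
in~$\tau$.

These maps have no common zero of rank one, since $\n$ acts on $V$ with weights
$\pm1,\pm3$. At a common zero of rank two, $x$ and $y$ would span a Cartan
subalgebra of~$\g$. Then $[x,V]+[y,V]=\so(4)$, so
$[x,y']+[x',y]=-[a,b]$ for some $x',y'\in V$. The vectors
$a+\eps^{-1}x+\eps x'$ and $b+\eps^{-1}y+\eps y'$ would violate (\ref{gtwo}) as
$\eps\to0$.

The tensors of rank at most two form a closed cone, so
$|\tau|\lesssim|\phi(\tau)|+|\psi(\tau)|^{1/2}\lesssim|E|$. In case (6), $\m$
is the sum of a line in $\n$ and a subspace $\C^2\subset V$. Thus
$M-[x^\m,y^\m]$ is a linear function of $\tau$ with values in~$V$. By
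(\ref{trans}), $|[x^\m,y^\m]|\lesssim|M^\h|$. This proves (\ref{cond}).
\end{proof}

\begin{remark}\label{RemCounter}
The inequality (\ref{old}) is not necessary for nonnegative curvature, contrary
to \cite[Theorem~0.1(1)]{ST}. Take (4b) with $n=1$, so that
$\h=\R\diag(0,i)$. The vectors
$X=j\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ and
$Y=k\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ commute, but
$M=\diag(2i,2i)\notin\h$. The same vectors violate (\ref{old}) in (4b) for
every~$n$.
\end{remark}

\section{Flexible roots}\label{Flex}

In this and the next two sections, $\g$ is simple. Call a pair $a,b\in\k$
\emph{extendable} if $\inf_{u,v\in\s}|[a+u,b+v]|=0$. This property is
$\Ad_K$-invariant and does not involve~$\h$. An \emph{obstruction} is an
extendable pair $a,b\in\m$ with $0\ne[a,b]\in\m$. If there is an obstruction,
then (\ref{cond}) fails.

We produce extendable pairs from commuting vectors in small subalgebras, as
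in~\cite{KK}, and from divergent sequences, whose relevance was noticed
in~\cite{ST2}. Let $\z(u)$ denote the centralizer of $u$ in~$\k$.

\begin{lemma}\label{LmExt}
Let $u\in\s$, $b\in\z(u)$ and $a\in\k$, with $[a,b]\perp\z(u)$. Then $(a,b)$ is
extendable. More generally, $(a+\frac12(\ad_\xi^2u)^\k,\,b)$ is extendable for
each $\xi\in\g$ such that $[\xi,u],[\xi,b]\in\s$ and
$\ad_\xi^2b\in\s+\z(u)+[\k,b]$.
\end{lemma}

\begin{proof}
The map $\s\to\k$, $v\mapsto[u,v]^\k$, has image $\k\ominus\z(u)$ and commutes
with $\ad_b$. So there is $v\in[b,\s]$ with $[a,b]+[u,v]\in\s$. This vector
lies in $[b,\s]$, hence $[a+w,b]+[u,v]=0$ for some $w\in\s$. Choose $\eta\in\k$
and $c\in\z(u)$ with $\frac12\ad_\xi^2b+[\eta,b]+c\in\s$, and put
\[
g=\exp(\eps\xi+\eps^2\eta),\quad X=\eps^{-2}\Ad_gu+a+w,\quad
Y=\Ad_gb+\eps^2(v+c).
\]
Then $[X,Y]=O(\eps)$, $X^\k=a+\frac12(\ad_\xi^2u)^\k+O(\eps)$ and
$Y^\k=b+O(\eps^3)$. Deleting the last two error terms changes $[X,Y]$
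by~$O(\eps)$.
\end{proof}

Fix Cartan subalgebras $\t\subseteq\t_G$ of $\k$ and~$\g$. We regard roots as
vectors and use the coordinates of~\cite{B}. In a simply laced system every
root counts as both long and short. Let $\Delta$ be the root system of~$\k$,
and let $\k_\alpha$, $\g_\beta$ denote real root spaces. For a root $\beta$
of~$\g$, let $\bar\beta$ be its projection to~$\t$. If $\bar\beta\notin\Delta$,
then $\g_\beta\subset\s$.

Call $\alpha\in\Delta$ \emph{regular} if it is not a weight of $\s^\C$. In that
case $\alpha$ is a root of~$\g$, no other root of $\g$ projects to it, and
$\k_\alpha=\g_\alpha$. If $\alpha$ is not regular, then $\k_\alpha$ acts
nontrivially on the zero weight space of~$\s$. So a generic element $u_0$ of
that space satisfies
\begin{equation}\label{uzero}
\z(u_0)=\t+\textstyle\sum_{\alpha\text{ regular}}\k_\alpha.
\end{equation}

\begin{remark}\label{RemZ}
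Let $\beta\ne\gamma$ be roots of $\g$ with $\ip\beta\gamma>0$. Assume that
$2\gamma-\beta$ is not a root, which is automatic if $\gamma$ is long. Then
$\g_\beta$ is orthogonal to each $x\in\g$ which commutes with a nonzero
$u\in\g_\gamma$. This is seen from the component of $[x,u]$ of weight
$\gamma-\beta$.
\end{remark}

Call $\alpha\in\Delta$ \emph{flexible} if $(a,b)$ is extendable for all
$a\in\k_\alpha$ and $b\in\t$. For a given $b$ it suffices to check one
nonzero~$a$. Flexibility is invariant under conjugation, so within a simple
ideal it depends only on the length of~$\alpha$.

\begin{lemma}\label{LmFlex}
Nonregular roots are flexible. A regular root is flexible if it belongs to a
closed subsystem of type $\LA_2$ or $\LB_2$ of the roots of $\g$ whose other
real root spaces lie in~$\s$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{uzero}) and Lemma~\ref{LmExt}. For the
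second, we may ignore the part of $b$ which centralizes the rank two
subalgebra. For $\LA_2$ use the following commuting elements of $\u(3)$, taken
modulo the center:
\[
i\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix},\qquad
i\begin{pmatrix}b_1&0&b_2\\0&b_2&b_1\\b_2&b_1&0\end{pmatrix}.
\]
For a short root of $\so(5)$, write $a=x\wedge y$ and
$b=b_1y\wedge z+b_2y'\wedge z'$ in an orthonormal basis. Then use
$x\wedge(y+y')$ and $(y-y')\wedge(b_1z-b_2z')$.

For the long root $2e_1$ of $\sp(2)$ and $b=\diag(b_1i,b_2i)$, we may assume
$b_1>0$ and $b_2\ge0$. If $b_2>0$, put $c=\sqrt{b_1b_2}$ and use
\begin{equation}\label{sptwo}
j\begin{pmatrix}b_2&-c\\-c&b_1\end{pmatrix},\qquad
i\begin{pmatrix}b_1&c\\c&b_2\end{pmatrix}.
\end{equation}
If $b_2=0$, take (\ref{sptwo}) with both parameters equal to $b_1$, and
conjugate by $\diag(1,q)$, where $qi\bar q=k$ and $qj\bar q=j$.
\end{proof}

\begin{remark}\label{RemG}
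Let $\alpha\perp\delta$ be a short and a long root of $\LG_2$, and let $\so(4)$
be the corresponding subalgebra. There is a long root $\gamma$ with
$\ip\gamma\alpha=\ip\gamma\delta>0$. By Remark~\ref{RemZ}, a nonzero
$u\in\g_\gamma$ has centralizer $\R(\alpha-\delta)$ in $\so(4)$. Now
$\alpha-\delta$ is conjugate in $\SO(4)$ to some $a_0\in\g_\alpha+\g_\delta$
with both components nonzero. By Lemma~\ref{LmExt}, every pair $(a_0,b)$ with
$b\in\so(4)$ is extendable by vectors orthogonal to $\so(4)$.
\end{remark}

\begin{proposition}\label{PropRigid}
If $\alpha\in\Delta$ is not flexible, then one of the following holds.
\begin{enumerate}
\item[(i)] $\k$ is simple and not simply laced, and $\alpha$ is long.
\item[(ii)] $(\g,\k)$ is $(\so(2n+1),\so(2n))$ with $n\ge3$,
$(\Lie(\LF_4),\so(8))$, or $(\Lie(\LG_2),\su(3))$.
\item[(iii)] $(\g,\k)=(\Lie(\LG_2),\so(4))$ and $\alpha$ is a short root
of~$\g$.
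\item[(iv)] $\g=\sp(n)$, $\k=\bigoplus\sp(n_i)$ with $\sum n_i=n$, and $\alpha$
is a long root of~$\g$.
\end{enumerate}
\end{proposition}

\begin{proof}
The root $\alpha$ is regular. Let $\k_1$ be the simple ideal of $\k$ to which
it belongs.

First let $\alpha$ be long in $\g\not\cong\sp(n)$. The long roots of $\g$ form
an irreducible system of full rank. Those not orthogonal to $\alpha$ generate
this system, and by Lemma~\ref{LmFlex} they all project to roots of~$\k_1$.
Hence $\k=\k_1$. If $\k$ is not simply laced, we have (i). Otherwise projection
preserves the lengths of these roots, so $\t=\t_G$ and $\Delta$ consists of the
long roots of~$\g$. This is (ii).

Next let $\alpha=2e_1$ in $\g=\sp(n)$. The intersection of $\k$ with the
off-diagonal part $\HH^{n-1}$ of the first column is a quaternionic subspace.
It follows that $\k=\sp(k)\oplus\k'$ with $\k'\subseteq\sp(n-k)$ and $k<n$. Let
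$f\in\C^{2(n-k)}$ be a weight vector of $\t$, of weight~$\mu$. We can choose
$\t_G$ so that $f^2\in S^2\C^{2n}=\g^\C$ is a long root vector. By
Lemma~\ref{LmFlex}, $f^2\notin\s^\C$. Thus $2\mu\in\Delta$, and the component
of $f^2$ in the corresponding root space of $\k^\C$ is a quadratic form without
nontrivial zeros on the weight space. So $\mu$ has multiplicity one. Two
nonproportional roots of the form $2\mu$, $2\mu'$ are orthogonal, since both of
their Cartan integers are even. Therefore $\k'$ has rank $n-k$ and contains all
long root spaces of $\sp(n-k)$. This is (iv).

Finally, suppose $\alpha$ is not long in~$\g$. If $\g=\Lie(\LG_2)$, then
$\k\subseteq\so(4)$, because the $\su(2)$ belonging to $\alpha$ acts
irreducibly on $\so(4)^\perp$. Unless $\k=\so(4)$, we have
$\g_\delta\subset\s$, and $\alpha$ is flexible by Remark~\ref{RemG}.

In the types $\LB_n,\LC_n,\LF_4$, consider any subsystem
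$\{\pm\alpha,\pm\gamma,\pm\alpha\pm\gamma\}$ of type~$\LB_2$. The root vectors
of $\gamma-\alpha,\gamma,\gamma+\alpha$ span an irreducible module for the
$\su(2)$ belonging to~$\alpha$. By Lemma~\ref{LmFlex} it projects injectively
to $\k^\C$. Thus $\bar\gamma+\alpha\in\Delta\setminus\{\alpha\}$ has Cartan
integer $2$ with respect to~$\alpha$, and so
$|\bar\gamma+\alpha|^2=2|\alpha|^2=|\gamma+\alpha|^2$. Hence the long roots
$\gamma\pm\alpha$ lie in $\t$ and are regular, and $\k$ contains the whole
$\so(5)$. In type $\LB_n$ this forces $\k=\g$. In type $\LF_4$ it forces
$\k=\so(9)$, and in type $\LC_n$ it forces $\k_1=\sp(k)$, $k<n$. In the last
two cases $\alpha$ lies in an $\LA_2$ of short roots as in Lemma~\ref{LmFlex},
a contradiction.
\end{proof}

\section{Subgroups of a simple factor}\label{Simple}

From now on choose $\t$ to contain a Cartan subalgebra $\t_H$ of $\h$, and put
$\La=\t\ominus\t_H\subset\m$. Call $\alpha\in\Delta$ \emph{bad} if
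$\k_\alpha\subset\m$ and $\alpha\notin\t_H$. A flexible bad root gives an
obstruction with $a\in\k_\alpha$ and $b\in\La$. Roots lying in $\La$ are bad.
Two distinct roots with the same projection to $\t_H$ will be called
\emph{partners}.

Suppose that no root lies in $\La$, and that $\alpha\notin\t_H$ is not bad.
Then its projection $\lambda$ to $\t_H$ is a root of~$\h$. Let
$\alpha_1,\dots,\alpha_r$ be the roots projecting to~$\lambda$. Their
differences are not roots, so $\ip{\alpha_i}{\alpha_j}\le0$ for $i\ne j$. Write
a root vector of $\h^\C$ for $\lambda$ as $Z=\sum Z_i$, with $Z_i$ of
weight~$\alpha_i$. Computing $[Z,\bar Z]$ gives
\begin{equation}\label{bary}
|Z|^2\lambda=\textstyle\sum|Z_i|^2\alpha_i.
\end{equation}
Hence $r\ge2$. All $Z_i$ are nonzero, since $\ip{\alpha_i}\lambda>0$.

\begin{lemma}\label{LmThree}
Suppose that no root is bad and that $r\ge3$. Then the $\alpha_i$ are strongly
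orthogonal, and there is an obstruction in each of the following cases.
\begin{enumerate}
\item[(a)] Neither $\alpha_1$ nor $\alpha_2$ is regular.
\item[(b)] Some root $\gamma$ of $\g$ satisfies $\g_\gamma\subset\s$ and
$\ip\gamma{\alpha_1}=\ip\gamma{\alpha_2}>0$, and either $\alpha_1,\alpha_2$ are
regular or $\gamma$ is long and lies in~$\t$.
\item[(c)] $\alpha_2$ is regular, $\alpha_1$ is not, they belong to different
simple ideals of $\k$, and some root $\gamma\notin\t$ of $\g$ is orthogonal to
neither.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha_1+\alpha_2$ were a root, it would equal $2\lambda$, since it is not
bad and $2\lambda$ is not a root of~$\h$. This contradicts
$\ip{\alpha_3}\lambda>0$. So the $\alpha_i$ are strongly orthogonal. In
particular $\g\ne\Lie(\LG_2)$, and by (\ref{bary}) the number
$|Z_i||\alpha_i|$ is independent of~$i$. Put $X_i=\Re Z_i$ and
\[
a=X_1+X_2-cX_3,\qquad b=\alpha_1-\alpha_2\in\La,
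\]
with $c$ chosen so that $a\in\m$. Then $[a,b]$ is a nonzero multiple of
$|\alpha_1|^2\Im Z_1-|\alpha_2|^2\Im Z_2\in\m$. We must show that $(a,b)$ is
extendable. In case (a) this follows from (\ref{uzero}) and Lemma~\ref{LmExt}.

In case (b) take $0\ne u\in\g_\gamma$. By Remark~\ref{RemZ}, Lemma~\ref{LmExt}
applies unless $\alpha_1,\alpha_2$ are regular and, say,
$\delta=2\gamma-\alpha_1$ is a root of~$\g$. In that event $\alpha_1$ and
$\delta$ are long and $\ip\delta{\alpha_2}=|\delta|^2$, so $\delta=\alpha_2$.
Our roots then span a subalgebra $\so(5)=\so(4)\oplus\R^4$ with
$\R^4\subset\s$. Since $|X_1|=|X_2|$, we can write $X_1+X_2=u'\wedge x$ with
$u',x\in\R^4$ and $bu'=0$. Now $[a,b]$ is a multiple of $[u',bx]$, so
Lemma~\ref{LmExt} applies with~$u'$.

In case (c) we take $\t_G$ to contain the element $u_0$ of (\ref{uzero}); we
make this choice of $\t_G$ whenever the lemma is used. After perturbing $u_0$
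we have $\gamma(u_0)\ne0$. We may assume $\ip\gamma{\alpha_2}>0$, so that
$\gamma'=\gamma-\alpha_2$ is a root. As $\bar\gamma\notin\Delta$, both
$\g_\gamma$ and $\g_{\gamma'}$ lie in~$\s$. For
$\xi\in\g_\gamma+\g_{\gamma'}$ and $h\in\t_G$ we have
\[
\ad_\xi^2h\in\t_G+\k_{\alpha_2}+\g_{\gamma+\gamma'},
\]
where the last two components carry the factors $(\gamma+\gamma')(h)$ and
$\alpha_2(h)$, respectively. So we can choose $\xi$ such that
$\frac12(\ad_\xi^2u_0)^\k=X_2+h_0$ with $h_0\in\t$. If $\gamma+\gamma'$
projects to a root of $\k$, that root is not orthogonal to $\alpha_1$. It is
then orthogonal to $\alpha_2$ and does not vanish on~$b$. Thus
$\ad_\xi^2b\in\s+\t+[\k,b]$. Now apply Lemma~\ref{LmExt} to $u_0$, $b$ and
$X_1-cX_3-h_0$.
\end{proof}

For a simple ideal $\k_i$ of $\k$, let $\h_i$ be the projection of $\h$
to~$\k_i$. In the rest of this section we assume (\ref{cond}) and study one
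pair $(\k_1,\h_1)$. Enlarging $\h$, we may assume $\m\subseteq\k_1$, and we
write $\t,\t_H,\Delta$ for the parts belonging to~$\k_1$.

\begin{lemma}\label{LmRed}
Let $\k_1=\so(N)$, $N\ge5$. Suppose $(u\wedge x,b)$ is extendable whenever
$bu=0$ and $x$ lies in a plane which $b$ rotates nontrivially. If $\h_1$ is
reducible on $\R^N$, then $\h_1=\so(p)\oplus\so(N-p)$, or $N=8$ and $\h_1$ is as
in Theorem~\ref{ThmEx}\,{\rm(2)}.
\end{lemma}

\begin{proof}
Let $\R^N=V_1\oplus V_2$ be an invariant splitting, and let $\n$ be the
complement of $\h_1$ in $\so(V_1)\oplus\so(V_2)$. Let $b=(b_1,b_2)\in\n$ with
$b_1\ne0$. Then $b_2$ is invertible, for otherwise we get an obstruction with
$u\in V_2$ and $x\in V_1$. By symmetry, both components of every nonzero
element of $\n$ are invertible. So $\h_1$ projects onto both $\so(V_i)$, and
$\n$ projects onto isomorphic ideals of these algebras. A nonzero ideal whose
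nonzero elements are invertible is $\so(2)$ or $\su(2)\subset\so(4)$. As
$N\ge5$, the claim follows.
\end{proof}

\begin{proposition}\label{PropSimple}
If the short roots of $\k_1$ are flexible, then $(\k_1,\h_1)$ is almost
symmetric.
\end{proposition}

\begin{proof}
Assume that the pair is not symmetric.

\emph{The case $\La=0$.} Let $\Delta_\m$ be the set of roots which are not
roots of~$\h_1$. It contains three roots with sum zero. We may assume that one
of them is short. Otherwise take a short root not orthogonal to their $\LA_2$.
Its orbit under the Weyl group of this $\LA_2$ consists of three short roots
with differences in $\Delta_\m$. At least two of these lie in $\Delta_\m$,
which gives a new triple.

If $\k_1$ has type $\LG_2$ and all such triples consist of short roots, then
$\h_1=\su(3)$. In every other case we find $\alpha,\beta,\alpha+\beta\in
\Delta_\m$ such that $\alpha$ is short and the $\beta$-string through $\alpha$
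is $\{\alpha,\alpha+\beta\}$. The group $\SU(2)$ belonging to $\beta$ preserves
$\k_\alpha+\k_{\alpha+\beta}$ and contains an element moving $\beta$
into~$\k_\beta$. This element takes the extendable pair $(a,\beta)$,
$0\ne a\in\k_\alpha$, to an obstruction.

\emph{Now let $\La\ne0$.} No short root is bad. We claim that no root $\delta$
lies in~$\La$. Otherwise $\delta$ is not short, and we choose a short $\alpha$
with $\ip\alpha\delta>0$. The root vectors of $\alpha$ and $\alpha-\delta$ span
a plane in one $\t_H$-weight space, so this plane meets $\m^\C$. The group
$\SU(2)$ belonging to $\delta$ fixes $\t_H$ and is transitive on the lines of
the plane. After conjugating $\t$, the root $\alpha$ becomes bad, a
contradiction.

\emph{Type $\LB_n$, $n\ge3$.} The hypothesis of Lemma~\ref{LmRed} holds, since
$u\wedge x$ is a short root vector for a Cartan subalgebra containing~$b$. So
$\h_1$ is irreducible on $\R^{2n+1}$, hence on $\C^{2n+1}$. Let $e_1$ be a
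short root projecting to the highest weight. If $e_1\in\t_H$, irreducibility
forces $\h_1$ to contain the image of $\ad_{e_1}$ on $\k_1$, which
generates~$\k_1$. Thus $e_1\notin\t_H$, and the highest weight is a root
of~$\h_1$. So $\h_1$ is simple, and the multiplicity of the zero weight is the
number of its simple roots or of its short simple roots. This multiplicity is
one, because no $e_i$ lies in~$\La$. As $\h_1\ne\k_1$, we obtain
$(\so(7),\Lie(\LG_2))$.

\emph{In all other types, $\t_H$ is spanned by short roots.} Let $h\in\t_H$ be
a regular element of $\k_1$, and let $\theta$ be the highest short root with
respect to~$h$. A partner $\beta$ of $\theta$ would be a positive root
orthogonal to $\theta$, with $\beta(h)=\theta(h)$. But then $\theta-\beta$ is a
sum of positive roots. This is clear in the simply laced case. In types
$\LC_n$, $\LF_4$, $\LG_2$ it follows by inspection, with $\theta=e_1+e_2$,
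$e_1$, $2\alpha_1+\alpha_2$, respectively. Hence $\theta$ has no partner, and
$\theta\in\t_H$. By continuity, for every $h\in\t_H$ the maximum of $\alpha(h)$
over short roots is attained at a root in $\t_H$. The assertion follows.

\emph{Types $\LG_2$ and $\LF_4$.} Here every proper subspace spanned by short
roots is orthogonal to a root. For $\LF_4$ this holds because the fundamental
weights of the system $\LD_4$ of short roots are proportional to roots. So
$\La$ contains a root, a contradiction.

\emph{Type $\LC_n$, $n\ge2$.} We first note the following.
\begin{equation}\label{twolong}
\parbox{.84\textwidth}{If $\k_{2e_1}+\k_{2e_2}\subset\m$ and some $b\in\La$ has
$|e_1(b)|=|e_2(b)|\ne0$, then there is an obstruction.}
\end{equation}
Indeed, we may assume $e_1(b)=e_2(b)$, and then the group $\U(2)$ centralizing
$b$ moves $\k_{e_1+e_2}$ into $\k_{2e_1}+\k_{2e_2}$.

Since $\La$ is defined by equations $e_i=\pm e_j$, it has a basis of vectors
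with disjoint supports and nonzero entries $\pm1$. Each support has at least
three elements, as $\La$ contains no root. So no difference of $2e_i$ and
another root lies in $\La$, that is, no long root has a partner. Hence $2e_i$
is bad whenever $i$ lies in one of the supports, and (\ref{twolong}) applies.

\emph{Simply laced types.} No root is bad. Suppose first that $r=2$ for every
root outside $\t_H$. By (\ref{bary}), $|Z_1|=|Z_2|$ and
$\alpha_1+\alpha_2=2\lambda$, so $[\La,Z_1-Z_2]\subseteq\C Z$. Thus $\La$ is
contained in $\n=\{x\in\m\mid[x,\m]\subseteq\h\}$. The space
$[\n,\m\ominus\n]$ is both contained in $\h$ and orthogonal to it, so it
vanishes. Hence $\n+[\n,\n]$ is a nonzero ideal of~$\k_1$. This gives $\n=\m$,
and the pair is symmetric.

So $r\ge3$ for some~$\lambda$. By Lemma~\ref{LmThree}(a), the roots of $\k_1$
are regular. Some root in $\t_H$ has negative inner product with $\lambda$,
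hence with $\alpha_1,\alpha_2,\alpha_3$. These four roots form a basis of a
closed system $\LD_4$, necessarily of long roots of~$\g$. Since $\k_1$ is not
an ideal of $\g$, some root $\gamma\notin\Delta$ of $\g$ is not orthogonal to
$\Delta$. Using the Weyl group of $\k_1$, we may assume it is not orthogonal to
this~$\LD_4$. Then $\g_\gamma\subset\s$, and $\gamma$ restricts to a minuscule
weight of~$\LD_4$. Each such weight is conjugate to some
$\frac12(\alpha_i+\alpha_j)$, $1\le i<j\le3$. Now Lemma~\ref{LmThree}(b) gives
an obstruction.
\end{proof}

\begin{proposition}\label{PropOrth}
Let $(\g,\k)=(\so(2n+1),\so(2n))$, $n\ge3$. Then $(\k,\h)$ is symmetric, or the
triple is as in Theorem~\ref{ThmEx}\,{\rm(1)} or {\rm(2)}.
\end{proposition}

\begin{proof}
Here $\s=\R^{2n}$. By Lemma~\ref{LmExt}, $(u\wedge x,b)$ is extendable whenever
$bu=0$. In view of Lemma~\ref{LmRed}, suppose that $H$ is connected and
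irreducible but not transitive on the unit sphere. As the sphere is simply
connected, at least two orbits have codimension at least two in it. Let $u$ lie
on such an orbit, and put $T=\h u$ and $\nu=(\R u+T)^\perp$. Then
$u\wedge\nu\subset\m$.

Let $x,v\in\nu$ be orthonormal and let $W=\{u,x\}^\perp$. If
$0\ne w\in\nu\cap W$, no element $b\in x\wedge w+\so(W)$ lies in $\m$, for
$(u\wedge x,b)$ would be an obstruction. By duality, $\eta\mapsto(\eta x)^\nu$
maps $\h\cap\so(W)^\perp$ onto $\nu\cap W$. Applying this to both $x$ and $v$,
we find elements
\[
\eta=u\wedge p+v\wedge(y-x),\qquad\eta'=u\wedge p'+x\wedge(v+y')
\]
of $\h$ with $p,p',y,y'\in T$. One computes that $[\eta',\eta]u\in\nu\cap T=0$,
so $[\eta',\eta]$ preserves~$\nu$. But the $T$-component of $[\eta',\eta]x$
is~$-y$. Therefore $\eta=u\wedge p+x\wedge v$. For $\zeta\in\h$ we have
$\zeta p=\eta\zeta u-[\eta,\zeta]u\perp\nu$. Thus, with
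$\Pi_1=\R u+\R p$ and $\Pi_2=\R x+\R v$,
\begin{equation}\label{planes}
\ip{\h\Pi_1}{\Pi_2}=0.
\end{equation}

Choose a Borel subalgebra of $\h^\C$ inside the sum of the nonnegative
eigenspaces of $-i\ad_\eta$. It preserves the sum of the positive eigenspaces
of $-i\eta$ in $\C^{2n}$. By (\ref{planes}), $x-iv$ is a highest weight vector.
If $p\ne0$, there is a second one in $\Pi_1^\C$. If $p=0$, the submodule
generated by $x-iv$ meets $\ker\eta$ only in vectors of $\h^\C(x-iv)$, and so
omits~$u$. In both cases $\C^{2n}$ is reducible. Hence $\h$ commutes with an
orthogonal complex structure~$I$.

The group generated by $\h+\R I$ is still not transitive. Otherwise it would be
$\U(n)$ or $\Sp(n/2)\U(1)$ by the list of transitive groups
\cite[7.13]{Be}, and its semisimple part, which lies in $H$, would be
transitive. So we may assume $I\in\h$. Highest weight vectors are then
eigenvectors of $I$, so $v=\pm Ix$ for all orthonormal $x,v\in\nu$. Thus $\nu$
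is a complex line. Our two orbits project to disjoint compact complex
hypersurfaces of $\C P^{n-1}$, which is impossible for $n\ge3$.
\end{proof}

\section{Arbitrary subgroups}\label{Arb}

We return to the full algebras $\h\subset\k$, where $\h$ may be embedded
diagonally across several ideals.

\begin{proposition}\label{PropDiag}
Assume that (\ref{cond}) holds, that no root is bad, and that each pair
$(\k_i,\h_i)$ is almost symmetric. Then $(\k,\h)$ is almost symmetric.
\end{proposition}

\begin{proof}
We first show that no root has two partners. Suppose
$\alpha_1,\alpha_2,\alpha_3$ are as in Lemma~\ref{LmThree}. They do not all
belong to one ideal $\k_i$, since the pair $(a,b)$ from that lemma would
contradict (\ref{almost}) for $(\k_i,\h_i)$. By part (a) of the lemma, at most
one of them is not regular.

Let $\g\not\cong\sp(n)$. We may assume that $\alpha_1,\alpha_2$ belong to
different ideals and that $\alpha_2$ is regular. The long roots of $\g$ form an
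irreducible root system, which is never contained in a union of two
hyperplanes. So some long root $\gamma$ is orthogonal to neither $\alpha_1$ nor
$\alpha_2$, and $\g_\gamma\subset\s$. If $\alpha_1$ is not regular and
$\gamma\notin\t$, part (c) applies. Otherwise
$\ip\gamma{\alpha_1}=\ip\gamma\beta$ for a root $\beta$ with
$\bar\beta=\alpha_1$. Then both $\ip\gamma{\alpha_1}$ and $\ip\gamma{\alpha_2}$
equal $\pm\frac12|\gamma|^2$. Negating $\gamma$ and reflecting it in $\alpha_2$
as needed, we can apply part~(b).

Let $\g=\sp(n)$. There are three possibilities.
\begin{itemize}
\item Two of the roots are regular and long, say $2e_1$ and $2e_2$. Then
$e_1-e_2\in\La$, so $e_1\pm e_2\notin\Delta$. Part (b) applies with
$\gamma=e_1+e_2$.
\item Two are regular and short, say $e_1-e_2$ and $e_3-e_4$. Part (b) applies
unless both $e_1+e_3$ and $e_1-e_4$ project into~$\Delta$. In that event our
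two partners of equal length belong to one ideal $\k_i$. So $(\k_i,\h_i)$ is a
symmetric pair of unequal rank, and $\k_i$ is simply laced with regular roots.
These roots include $e_1\pm e_3$, hence $2e_1$, a contradiction.
\item One root is regular and long, say $\alpha_2=2e_1$, and $\alpha_1$ is not
regular. They belong to different ideals, since the ideal of $\alpha_2$ is a
standard $\sp(k)$. If some $e_j\notin\t$ is not orthogonal to $\alpha_1$, part
(c) applies with $\gamma=e_1+e_j$. Otherwise, consider a root
$\beta\ne\alpha_1$ with $\bar\beta=\alpha_1$. It shares all nonzero coordinates
of $\alpha_1$, which forces $\alpha_1=\pm e_j$. The $\su(2)$ belonging to
$\alpha_1$ then has exactly one three-dimensional summand in $\C^{2n}$. This is
impossible in a symplectic representation.
\end{itemize}
Hence each root outside $\t_H$ has exactly one partner.

Now suppose $\h_i\ne\k_i$. Let $\alpha$ be a root of $\k_i$ with
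$\k_\alpha\not\subset\h_i$. Either $\alpha\in\t_H$, or its partner belongs to
$\k_i$, as one sees by projecting $Z$ to $\k_i^\C$. By (\ref{bary}), its
projection $\lambda$ lies in $\t_H\cap\k_i$. Suppose the projection $x$ of some
$h\in\t_H$ to $\k_i$ is orthogonal to $\t_H\cap\k_i$. Then
$\alpha(x)=\ip\lambda h=\ip\lambda x=0$ for all such~$\alpha$. So $x$ commutes
with $\k_i\ominus\h_i$, which generates $\k_i$, and $x=0$. Thus the ideal
$\h\cap\k_i$ of $\h_i$ has full rank. It equals $\h_i$, and $(\k_i,\h_i)$ is a
direct summand of $(\k,\h)$.

After removing these summands, $\h$ projects onto every simple ideal of~$\k$.
It is then the sum of a central subalgebra and of diagonals in disjoint
families of isomorphic simple ideals. Each family has at most two members,
since no root has two partners. This is a symmetric pair.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{ThmMain}
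Let $G$ be a simple compact Lie group and let $H\subsetneq K\subsetneq G$ be
closed subgroups. The metric $g_t$ has nonnegative curvature for small $t>0$ if
and only if $(\k,\h)$ is almost symmetric or the triple is one of the chains
{\rm(1)--(6)} of Theorem~\ref{ThmEx}. For every other triple, $g_t$ has a plane
of negative curvature for each $t\in(0,1)$.
\end{theorem}

\begin{proof}
By Theorems~\ref{ThmCrit} and~\ref{ThmEx}, it remains to show that a triple
satisfying (\ref{cond}) is on the list. If all roots are flexible, this follows
from Propositions~\ref{PropSimple} and~\ref{PropDiag}. Otherwise we go through
the cases of Proposition~\ref{PropRigid}. In case (i) the short roots are
flexible, and Proposition~\ref{PropSimple} applies.

In case (ii), Proposition~\ref{PropOrth} treats $\g=\so(2n+1)$. For
$\so(8)\subset\Lie(\LF_4)$ it applies to each of the three intermediate
algebras $\so(9)$. The nonsymmetric candidates for $\h$ are $\su(4)$, $\sp(2)$,
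$\sp(2)\oplus\u(1)$ and $3\,\sp(1)$. Under triality they become the standard
subalgebras $\so(6)$, $\so(5)$, $\so(5)\oplus\so(2)$ and $\so(4)\oplus\so(3)$,
which the proposition excludes.

For $\su(3)\subset\Lie(\LG_2)$, a nonsymmetric $\h$ is either $\su(2)$, giving
(6), or consists of diagonal matrices. In the latter case
$(e_1\wedge e_2,\,e_2\wedge e_3)$ is an obstruction, by Lemma~\ref{LmExt} with
$u=e_1\in\s=\C^3$.

In case (iii) the long root is flexible, hence not bad. If $\dim\h\le1$,
Remark~\ref{RemG} gives an obstruction $(a_0,b)$ with $b\in\La$. The only
remaining nonsymmetric possibility is~(5).

Consider case (iv). Short roots of $\g$ in $\Delta$ are flexible. By
Proposition~\ref{PropSimple}, each $\h_i$ is $\sp(p)\oplus\sp(n_i-p)$ or
$\u(n_i)$, or else $n_i=1$ and $\h_i=0$. If no root is bad, we are done by
Proposition~\ref{PropDiag}. So assume that some root, necessarily long, is bad.

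If $\h_i=\u(n_i)$ with $n_i\ge2$, then the short roots $e_j+e_l$ of this block
lie in $\t_H$. By (\ref{twolong}), so do all its~$e_j$. Hence bad roots occur
only in blocks with $n_i=1$. There is just one such block, since two would give
an obstruction (\ref{sptwo}) with generic $b\in\La$. Let it be the first block.
The centers of the other $\h_i$ lie in $\t_H$. If $\h_1=\u(1)$, then the center
of $\h$ contains $e_1$ plus an element of these centers, so $e_1\in\t_H$, which
is false. Thus $\k=\sp(1)\oplus\k'$ with $\h\subseteq\k'$.
Proposition~\ref{PropDiag}, applied to $\sp(1)\oplus\h$, shows that $(\k',\h)$
is symmetric. If $\k'$ has one block, we obtain~(4).

For the rest we use the real symmetric matrices
\begin{align*}
P_1&=\begin{pmatrix}-2\sqrt2&\sqrt3&\sqrt6\\\sqrt3&0&3\\\sqrt6&3&0\end{pmatrix},&
Q_1&=\begin{pmatrix}3&\sqrt6&\sqrt3\\\sqrt6&0&-\sqrt2\\\sqrt3&-\sqrt2&-3\end{pmatrix},\\
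P_2&=\begin{pmatrix}-1&1&1\\1&0&1\\1&1&0\end{pmatrix},&
Q_2&=\begin{pmatrix}-2&-1&-1\\-1&1&1\\-1&1&1\end{pmatrix}.
\end{align*}
They satisfy $P_\nu Q_\nu+Q_\nu P_\nu=0$, so $X=jP_\nu$ and $Y=kQ_\nu$ commute
in $\sp(3)$. We always place the first coordinate in the first block.

Suppose $\k'$ has at least three blocks. Take $j(P_1\oplus0)$ and
$k(Q_1\oplus3)$ in $\sp(4)$ and rotate the last two coordinates through
$\pi/4$. All diagonal entries except the first become zero. Placing the four
coordinates in four different blocks, we get an obstruction in $\sp(1)$.

Suppose $\k'$ has two blocks and $\h\ne\k'$. Place the second and third
coordinates in these blocks. If $\m$ contains a nonzero element $B$ of one
block, say the last, we may conjugate and scale so that $B$ is diagonal with
entry $-3k$ in the third coordinate. Use $\nu=1$, and add the remaining entries
of $B$ to~$Y$. Otherwise $\h$ is a diagonal in $\sp(p)\oplus\sp(p)$. After
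conjugation, $\m$ then contains the matrix with entry $k$ in the second and
third diagonal places and zeros elsewhere, and we use $\nu=2$. In both cases
$X,Y\in\p$ commute and $0\ne M\in\sp(1)\subset\m$. This contradiction leaves
$\h=\k'$, which is~(3).
\end{proof}

None of the chains (1)--(6) has $H$ of full rank in $K$ unless $(K,H)$ is
symmetric, and $\LG_2$ is not a proper regular subgroup of a simple group. So
the geometric conclusion of~\cite{KK} for subgroups of full rank remains valid.
The list in~\cite{KK2}, read as a statement about curvature, must be enlarged
by (6) and by (4b) with $n=1$.

\section{Regular subgroups}

Now let $G$ be any compact Lie group, and let $H\subsetneq K\subsetneq G$ be
connected regular subgroups. Then some Cartan subalgebra $\t_G$ normalizes both
$\h$ and $\k$, see \cite[Section~6]{KK}. For a simple ideal $\l$ of $\g$ put
$\mathcal T_\l=(\h\cap\l,\k\cap\l,\l)$.

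\begin{theorem}\label{ThmReg}
The inequality (\ref{old}) holds if and only if, for each simple ideal
$\l\not\subseteq\k$ of $\g$, the pair $(\k\cap\l,\h\cap\l)$ is symmetric or
$\mathcal T_\l$ is one of the following chains of Theorem~\ref{ThmEx}:
\[
\text{{\rm(1)} with $H=\SU(n)$,\quad{\rm(3)},\quad{\rm(4a)},\quad{\rm(5)}.}
\]
The metric $g_t$ has nonnegative curvature for small $t>0$ if and only if the
same holds with {\rm(4b)} and {\rm(6)} added to the list.
\end{theorem}

\begin{proof}
The complement of $\sum_\l\k\cap\l$ in $\k$ is central in $\k$, and
$\h\supseteq\sum_\l\h\cap\l$. So each of (\ref{old}) and (\ref{cond}) holds if
it holds for all $\mathcal T_\l$. This proves sufficiency.

Conversely, let $X\in\l$ be orthogonal to $\h\cap\l$. Since $\h$ is spanned by
root spaces and a subspace of $\t_G$, there is $X'\in\t_G\cap\l^\perp$ with
$X+X'\in\p$. Modifying $X$ and $Y$ in this way changes neither $E$ nor~$M$. On
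$\l$, the distances to $\h$ and to $\h\cap\l$ are comparable. Hence (\ref{old})
passes to $\mathcal T_\l$, and Theorem~\ref{ThmMain} applies. Its regular
nonsymmetric chains are those named in the present theorem. The inequality
(\ref{old}) fails for (4b) by Remark~\ref{RemCounter}, and for (6) by
\cite[Subsection~2.4\,(1b)]{KK2}. This proves the first statement.

Now assume only (\ref{cond}), and use our earlier notation for the triple
$\mathcal T_\l$, with $\t\subseteq\t_G$. The same modification gives
$|M|\lesssim|E|+|M^\h|+|M^\t|$. So $(\k,\h+\t)$ is symmetric by
Theorem~\ref{ThmMain}, and there is no obstruction with $[a,b]\perp\t$. If
$(\k,\h)$ is not symmetric, then $\La$, which commutes with $\h$, projects
nontrivially to a simple ideal of~$\k$. The corresponding summand of
$(\k,\h+\t)$ is Hermitian, and all its roots outside $\h$ are bad. These
include a short root, which cannot be flexible.

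We are therefore in one of the cases (ii)--(iv) of
Proposition~\ref{PropRigid}. For $\k=\su(3)$ we get (6). For $\k=\so(2n)$ we
have $\h=\su(n)$ or $\h=\so(2n-2)$. The latter has an obstruction
$(u\wedge x,b)$ with $b\in\La$, and by triality this also excludes~$\LF_4$. In
cases (iii) and (iv) we repeat the proof of Theorem~\ref{ThmMain}. The
conclusions of Propositions~\ref{PropSimple} and~\ref{PropDiag} are supplied by
the preceding paragraph. Each remaining obstruction has $b\in\t$, or has
$[a,b]$ in an ideal $\sp(1)\subset\m$, where it can be rotated to be orthogonal
to~$\t$.
\end{proof}

\begin{remark}
By Theorem~\ref{ThmReg}, the chain $\Sp(1)^{n-1}\subset\Sp(1)^n\subset\Sp(n)$
satisfies (\ref{old}) for $n=2,3$ and violates even (\ref{cond}) for $n\ge4$.
This settles the conjecture in \cite[Remark~6.7]{KK}. The chains (4a) with
$p,q\ge1$ should be added to the list in \cite[Theorem~6.5]{KK}. We have not
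classified nonregular triples in nonsimple groups, nor determined the largest
admissible $t$ in the new examples.
\end{remark}

\begin{thebibliography}{9999}

\bibitem[Be]{Be} A.~L.~Besse, \emph{Einstein manifolds}, Springer (1987).

\bibitem[B]{B} N.~Bourbaki, \emph{Lie groups and Lie algebras. Chapters 4--6},
Springer (2002).

\bibitem[Ch]{Ch} J.~Cheeger, \emph{Some examples of manifolds of nonnegative
curvature}, J.~Diff.\ Geom.\ \textbf{8} (1973) 623--628.

\bibitem[GZ]{GZ} K.~Grove, W.~Ziller, \emph{Curvature and symmetry of Milnor
spheres}, Ann.\ of Math.\ (2) \textbf{152} (2000) 331--367.

\bibitem[KK1]{KK} M.~M.~Kerr, A.~Kollross, \emph{Nonnegatively curved
homogeneous metrics obtained by scaling fibers of submersions},
arXiv:1203.2371.

\bibitem[KK2]{KK2} M.~M.~Kerr, A.~Kollross, \emph{Nonnegatively curved
homogeneous metrics in low dimensions}, arXiv:1201.4744.

\bibitem[S]{S} L.~Schwachh\"ofer, \emph{A remark on left invariant metrics on
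compact Lie groups}, Arch.\ Math.\ \textbf{90} (2008) 158--162.

\bibitem[ST1]{ST} L.~Schwachh\"ofer, K.~Tapp, \emph{Homogeneous metrics with
nonnegative curvature}, J.~Geom.\ Anal.\ \textbf{19} (2009) 929--943,
arXiv:0804.3729.

\bibitem[ST2]{ST2} L.~Schwachh\"ofer, K.~Tapp, \emph{Cohomogeneity one disk
bundles with normal homogeneous collars}, arXiv:0806.3824.

\end{thebibliography}
\end{document}
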